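\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bias}{\mathrm{bias}}
\newcommand{\Shift}{\mathsf{Shift}}
\newcommand{\Curve}{\mathsf{Curve}}
\newcommand{\Samp}{\mathsf{Samp}}

\title{Curve Samplers from Two Bivariate Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A curve sampler estimates the density of a subset of $\F^m$ from the points of a random low-degree curve. Guo (2013) constructed explicit curve samplers of degree $(m\log_q(1/\delta))^{O(1)}$ that have confidence error $\delta$ and use $O(m\log q+\log(1/\delta))$ random bits, which is optimal up to a constant factor. That proof relies on the Guruswami--Umans--Vadhan condenser, block source extraction, and a recursion that alternates error reduction with sub-sampling.

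We give a short, self-contained proof of the same theorem, with a smaller degree bound. Our sampler picks a random plane curve and then applies one operation twice: evaluate a random bivariate polynomial at successive shifts of the current points, as in the extractor of Ta-Shma, Zuckerman and Safra. There is no recursion, and the analysis needs only interpolation, a moment bound and union bounds.
\end{abstract}

\section{Introduction}

A sampler chooses a few points of a large domain so that, for any fixed subset $A$, the fraction of chosen points in $A$ is very likely to be near the density of $A$. When the domain is $\F^m$, it is often useful for the chosen points to form a low-degree curve, because a low-degree polynomial on $\F^m$ then becomes a low-degree univariate polynomial on the sample. Such {\em curve samplers} appear in PCPs \cite{ALMSS98}, local decoding \cite{STV01}, and algebraic extractors and pseudorandom generators \cite{SU05,TU06}.

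Suppose that the estimate may fail with probability $\delta=q^{-k}$. A uniformly random curve of degree $O(k)$ meets this requirement, but it takes $\Theta(mk)$ field elements to describe. Guo \cite{Guo13} showed that $O(m+k)$ field elements suffice for an explicit sampler whose curves have degree $(mk)^{O(1)}$. The purpose of this paper is to give an elementary proof of that theorem.

\subsection{Previous work}

Samplers based on limited independence go back to \cite{CG89,BR94}. Zuckerman \cite{Zuc97} showed that samplers are equivalent to extractors, and used this to reach nearly optimal randomness complexity. See \cite{XZ25,CW26} for recent constructions, in which the sample is not required to be a low-degree curve. Derandomized samplers whose samples are lines were given in \cite{BSVW03,MR08}.

Ta-Shma and Umans \cite{TU06} asked for randomness-efficient samplers of higher-degree curves, and came close to the optimal randomness by repeated sub-sampling. Guo \cite{Guo13,Guo14} attained it up to a constant factor, and we know of no other proof of that result. It combines
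\begin{itemize}
\item an outer sampler, which converts a weak source into a block source using the Reed--Solomon condenser of \cite{GUV09} and then applies a chain of about $\log m$ extractors over extension fields, and
\item an inner sampler, built in about $\log\log m$ rounds, each of which reduces the error by the list-recovery theorem of \cite{GUV09} and then sub-samples.
\end{itemize}

Technically, the work closest to ours is the Reed--Muller extractor of Ta-Shma, Zuckerman and Safra \cite{TZS06} and its extension by Shaltiel and Umans \cite{SU05}. Section~\ref{sec_tech} says what we take from them.

\subsection{Main results}

\paragraph{Samplers.}
We use the terminology of \cite{Guo13}. The {\em density} of $A\subseteq\F^m$ is $\mu(A)=|A|/q^m$. For a map $S:\F^n\times\F^d\to\F^m$ and $x\in\F^n$, put $\mu_{S(x)}(A)=\Pr_{y\in\F^d}[S(x,y)\in A]$.

\begin{defn}[sampler]
The map $S$ is an {\em $(\epsilon,\delta)$ sampler} if every $A\subseteq\F^m$ satisfies
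$$\Pr_{x\in\F^n}\big[\,|\mu_{S(x)}(A)-\mu(A)|>\epsilon\,\big]\leq\delta.$$
Here $\epsilon$ is the {\em accuracy error}, $\delta$ the {\em confidence error}, $q^d$ the {\em sample complexity}, and $n\log q$ the {\em randomness complexity}. We call the argument $y$ the {\em index}.
\end{defn}

\begin{defn}[curve sampler]
A sampler with $d=1$ is a {\em degree-$t$ curve sampler} if, for each $x$, every coordinate of $S(x,y)$ is a polynomial in $y$ of degree at most $t$.
\end{defn}

\begin{thm}[main]\label{thm_main}
There is an absolute constant $C$ such that the following holds. Let $\epsilon,\delta\in(0,1)$, let $m\geq1$ be an integer, let $q$ be a prime power, and put $k=\lceil\log_q(1/\delta)\rceil$. If $q\geq C(m+k)^6/\epsilon^4$, then there is an explicit degree-$t$ curve sampler for $\F^m$ with
$$t=O\big(k(m+k)\big),$$
accuracy error $\epsilon$, confidence error $\delta$, sample complexity $q$, and randomness complexity $O(m\log q+\log(1/\delta))$. The sampler also has degree at most $t$ as a polynomial map in its randomness and its index jointly.
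\end{thm}

This contains the main theorem of \cite{Guo13}, which assumes a sufficiently large $q\geq(m\log(1/\delta)/\epsilon)^{\Theta(1)}$ and gives degree $(m\log_q(1/\delta))^{O(1)}$.\footnote{Logarithms in such bounds are read as being at least $1$. Rounding $\log_q(1/\delta)$ up costs nothing: if it exceeds $1/2$ then $k\leq2\log_q(1/\delta)$, and otherwise a uniformly random line suffices, by Lemma~\ref{lem_curve} with $t=2$.} The degree bound that comes out of the proof there is $O\big(mk^2(m+k)\big)\cdot(\log m)^{O(\log\log m)}$. In the parameter range of most applications we have $k=O(m)$, and our bound is quadratic.

\begin{cor}
Let $N=q^m$, $\epsilon=(\log N)^{-\Theta(1)}$ and $\delta=N^{-\Theta(1)}$, and let $q=(\log N)^{\Theta(1)}$ be large enough. Then $\F^m$ has an explicit $(\epsilon,\delta)$ curve sampler of degree $O(m^2)=O(\log^2N)$ that uses $O(\log N)$ random bits.
\end{cor}

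We do not settle the question, raised in \cite{TU06,Guo13}, of reaching the optimal degree $O(k)$ with the same amount of randomness.

\subsection{Techniques}\label{sec_tech}

\paragraph{Successive evaluations.}
The extractor of \cite{TZS06} reads its source as a bivariate polynomial and evaluates it at successive shifts of a random point. Its analysis finds a line all of whose relevant shifts are typical, and then treats the shifted lines one after another. We borrow both the map and this plan, with multiplicative shifts as in \cite{SU05}.

\paragraph{Limited independence.}
Those papers use list decoding to show that the next evaluation is hard to predict, and they obtain nearly uniform output by passing from field elements to bits. To keep the degree low, we want the field elements themselves to be nearly uniform. Our observation is that this is easy to prove directly for a random polynomial. Given its restrictions to the earlier lines, its values on the next line still have limited independence, so a moment bound in the style of \cite{BR94} applies afresh on every line.

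\paragraph{Repetition.}
To lengthen the output we reuse one polynomial at several independent points. This is the sampler form of repeated extraction \cite{WZ99}. One hybrid argument \cite{Yao82} handles the shifts and the repetitions together.

\paragraph{Sub-sampling.}
Following \cite{BR94,TU06,Guo13}, we let one sampler produce the index of another. The corresponding idea for extractors, where one extractor supplies the seed of the next, goes back to \cite{NZ96}. Each such step costs $\Omega(\log(1/\delta))$ fresh random bits, which is the reason for the error reduction in \cite{Guo13}. We take only two steps, so we can simply pay this cost.

\subsection{Sketch of the construction}

Let $h=\Theta(\sqrt{m+k})$, and let $\zeta\in\F^\times$ have large order. A random bivariate polynomial $f$ of degree $O(h)$ costs $O(m+k)$ field elements. It stretches a point $(u,v)$ of the plane to the $h$ field elements
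$$f(u,v),\ f(\zeta u,v),\ \dots,\ f(\zeta^{h-1}u,v).$$
We show that this is a sampler with confidence error $q^{-\Omega(h^2)}$, even when the same $f$ is applied to $\Omega(h)$ points at once. Two stretches by a factor of $\Theta(h)$ therefore lead from the plane to $\F^m$. In the plane itself, a uniformly random curve $\gamma$ of degree $O(k)$ is affordable. With two independent polynomials $f$ and $g$, the whole sampler is
$$\F\ \xrightarrow{\ \ \gamma\ \ }\ \F^2\ \xrightarrow{\ \text{stretch by }g\ }\ (\F^2)^{\lceil m/h\rceil}\ \xrightarrow{\ \text{stretch each point by }f\ }\ \F^m,$$
where surplus coordinates are discarded.

\paragraph{Outline.}
Section~\ref{sec_prelim} states three standard facts, which are proved in the appendix. Section~\ref{sec_shift} analyzes the stretching map, and Section~\ref{sec_together} deduces Theorem~\ref{thm_main}. No result from the cited papers is assumed.

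\section{Preliminaries}\label{sec_prelim}

A subscript on $\Pr$ or $\E$ denotes a uniformly random choice, $\mathbf I[\cdot]$ is the indicator of an event, and $\log$ has base $2$. A sampler has {\em degree $t$} if each of its coordinates is a polynomial of total degree at most $t$ in $(x,y)$.

\paragraph{Random curves.}
Random variables are {\em $t$-wise independent} if any $t$ or fewer of them are independent. By interpolation, the values of a uniformly random univariate polynomial of degree less than $t$ at the points of $\F$ are uniform and $t$-wise independent.

\begin{lem}[cf.\ \cite{BR94}]\label{lem_tail}
Let $t\geq2$ be even, and let $(Z_v)_{v\in\F}$ be $t$-wise independent random variables in $[-1,1]$ with mean zero. Then $\Pr\big[\,|\frac1q\sum_v Z_v|>tq^{-1/4}\,\big]\leq q^{-t/4}$.
\end{lem}

\begin{defn}[random curve]
Define $\Curve_{m,t}:(\F^m)^t\times\F\to\F^m$ by
$$\Curve_{m,t}\big((c_0,\dots,c_{t-1}),y\big)=c_0+c_1y+\dots+c_{t-1}y^{t-1}.$$
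\end{defn}

\begin{lem}\label{lem_curve}
For even $t\geq2$, $\Curve_{m,t}$ is a $(tq^{-1/4},q^{-t/4})$ sampler of degree $t$.
\end{lem}

\paragraph{Composition.}
If the outputs of $S_2$ range over the index space of $S_1$, write
$$(S_1\circ S_2)\big((x_1,x_2),y\big)=S_1\big(x_1,S_2(x_2,y)\big).$$

\begin{lem}[\cite{BR94,TU06}]\label{lem_comp}
If $S_i$ is an $(\epsilon_i,\delta_i)$ sampler of degree $t_i\geq1$ for $i=1,2$, then $S_1\circ S_2$ is an $(\epsilon_1+\epsilon_2,\delta_1+\delta_2)$ sampler of degree $t_1t_2$.
\end{lem}

\section{Shift sampler}\label{sec_shift}

Throughout this section, fix an even integer $h\geq2$ and an element $\zeta\in\F^\times$ of order at least $2h$, and put $\eta=hq^{-1/4}$. Let $\mathcal P$ be the space of polynomials in $\F[U,V]$ of total degree less than $3h$. We identify a member of $\mathcal P$ with its list of $3h(3h+1)/2$ coefficients.

\begin{defn}[shift sampler]
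The {\em block} of $f\in\mathcal P$ at $(u,v)\in\F^2$ is
$$\big(f(u,v),f(\zeta u,v),\dots,f(\zeta^{h-1}u,v)\big)\in\F^h.$$
For $\ell\geq1$, the map $\Shift_\ell:\mathcal P\times(\F^2)^{\lceil\ell/h\rceil}\to\F^\ell$ takes $f$ and a list of points, concatenates the blocks of $f$ at these points, and keeps the first $\ell$ coordinates.
\end{defn}

\subsection{Next-symbol tests}

We first show that, for almost every $f$, each symbol of a random block looks uniform to a fixed observer who sees the symbols before it.

\begin{defn}[test]
A {\em test} is a function $\varphi:\F^{i+1}\to[-1,1]$, where $0\leq i<h$, that has mean zero in its last argument for every setting of the other arguments. Its {\em bias} on $f\in\mathcal P$ is
$$\bias_\varphi(f)=\E_{u,v}\,\varphi\big(f(u,v),f(\zeta u,v),\dots,f(\zeta^iu,v)\big).$$
\end{defn}

\begin{lem}\label{lem_test}
Every test $\varphi$ satisfies $\Pr_{f\in\mathcal P}\big[\,|\bias_\varphi(f)|>3\eta\,\big]\leq q^{2-h^2/4}$.
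\end{lem}

\begin{proof}
The shift fixes the points with $u=0$, so we discard them and set
$$\Phi_f(u,v)=\mathbf I[u\neq0]\cdot\varphi\big(f(u,v),\dots,f(\zeta^iu,v)\big).$$
Then $|\E_{u,v}\Phi_f(u,v)-\bias_\varphi(f)|\leq1/q\leq\eta$. For each of the $q^2$ polynomials $\lambda(V)=\alpha V+\beta$ and each $0\leq j<h$, let
$$X_j(f,\lambda)=\E_v\,\Phi_f\big(\zeta^j\lambda(v),v\big)$$
be the average of $\Phi_f$ on the line $U=\zeta^j\lambda(V)$. Call $\lambda$ a {\em witness} for $f$ if $|X_j(f,\lambda)|>\eta$ for all $0\leq j<h$. The lemma follows from the next two claims and a union bound over $\lambda$.

\medskip\noindent
{\em Claim 1. Every $f$ with $|\bias_\varphi(f)|>3\eta$ has a witness.}

Fix $f$ and choose $\lambda$ uniformly. For each $j$, the values $\zeta^j\lambda(v)$, $v\in\F$, are uniform and pairwise independent. So $X_j$ has mean $\E_{u,v}\Phi_f(u,v)$, which exceeds $2\eta$ in absolute value, and variance at most $1/q$. By Chebyshev's inequality, the probability that some $X_j$ is more than $\eta$ away from its mean is at most $h/(\eta^2q)=1/(h\sqrt q)<1$. Any $\lambda$ outside this event is a witness.

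\medskip\noindent
{\em Claim 2. Every $\lambda$ is a witness for at most a $q^{-h^2/4}$ fraction of $\mathcal P$.}

Fix $\lambda$ and choose $f$ uniformly. Write $f_r(V)=f(\zeta^r\lambda(V),V)$ for the restriction of $f$ to the $r$-th line, so that
\begin{equation}\label{eq_line}
X_j=\frac1q\sum_{v\in\F}\mathbf I[\lambda(v)\neq0]\cdot\varphi\big(f_j(v),f_{j+1}(v),\dots,f_{j+i}(v)\big).
\end{equation}
Fix $j$, let $r=j+i\leq2h-2$, and condition on $f_0,\dots,f_{r-1}$. This determines $X_0,\dots,X_{j-1}$, as well as all arguments of $\varphi$ in \eqref{eq_line} except the last one, $f_r(v)$.

Let $p(V)$ be an independent, uniformly random polynomial of degree less than $h$. The polynomial
$$p(V)\prod_{s=0}^{r-1}\big(U-\zeta^s\lambda(V)\big)$$
lies in $\mathcal P$ and restricts to zero on lines $0,\dots,r-1$. Hence adding it to $f$ preserves the conditional distribution of $f$. This addition changes $f_r(v)$ by
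$$p(v)\cdot\lambda(v)^r\prod_{s=0}^{r-1}(\zeta^r-\zeta^s).$$
Since $\zeta$ has order greater than $r$, the factor multiplying $p(v)$ is nonzero whenever $\lambda(v)\neq0$. So, under the conditioning, the values $f_r(v)$ with $\lambda(v)\neq0$ are uniform and $h$-wise independent.

The $q$ summands of \eqref{eq_line} are therefore $h$-wise independent, and they have mean zero because $\varphi$ is a test. Lemma~\ref{lem_tail} gives
$$\Pr\big[\,|X_j|>\eta\ \big|\ f_0,\dots,f_{r-1}\,\big]\leq q^{-h/4}.$$
As the conditioning determines $X_0,\dots,X_{j-1}$, these bounds multiply over $j=0,\dots,h-1$ to give $q^{-h^2/4}$.
\end{proof}

\subsection{Analysis of the shift sampler}

\begin{thm}\label{thm_shift}
For every $\ell\geq1$, $\Shift_\ell$ is a $\big(3\ell hq^{-1/4},\ q^{\ell+2-h^2/4}\big)$ sampler of degree $3h$.
\end{thm}

\begin{proof}
Each output coordinate is linear in $f$ and has degree less than $3h$ in the index, which gives the degree bound.

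Fix $A\subseteq\F^\ell$. For $0\leq e\leq\ell$, let $a(z_1,\dots,z_e)$ be the probability that a uniformly random extension of $(z_1,\dots,z_e)$ to length $\ell$ lies in $A$. For $e\geq1$, put
$$\Delta(z_1,\dots,z_e)=a(z_1,\dots,z_e)-a(z_1,\dots,z_{e-1}).$$
This lies in $[-1,1]$ and has mean zero in $z_e$. Every $z\in\F^\ell$ satisfies
\begin{equation}\label{eq_hybrid}
\mathbf I[z\in A]-\mu(A)=\sum_{e=1}^\ell\Delta(z_1,\dots,z_e).
\end{equation}
Write $e=bh+i+1$ with $0\leq i<h$, so that position $e$ lies in block $b+1$. For each value $w\in\F^{bh}$ of the first $b$ blocks, the function $\varphi_{e,w}=\Delta(w,\cdot)$ on $\F^{i+1}$ is a test. There are at most $\sum_{e=1}^\ell q^{e-1}\leq q^\ell$ pairs $(e,w)$. By Lemma~\ref{lem_test}, all but a $q^{\ell+2-h^2/4}$ fraction of $f\in\mathcal P$ satisfy $|\bias_{\varphi_{e,w}}(f)|\leq3\eta$ for all of these pairs.

Fix such an $f$, and let $z=\Shift_\ell(f,y)$ for a uniformly random index $y$. The first $b$ blocks of $z$ depend only on the first $b$ points of $y$, so they are independent of the point that defines block $b+1$. Thus $\E_y\,\Delta(z_1,\dots,z_e)$ is a weighted average over $w$ of the numbers $\bias_{\varphi_{e,w}}(f)$, and its absolute value is at most $3\eta$. Averaging \eqref{eq_hybrid} over $y$ gives $|\mu_{\Shift_\ell(f)}(A)-\mu(A)|\leq3\ell\eta$.
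\end{proof}

\section{Putting it together}\label{sec_together}

\begin{defn}\label{defn_samp}
Given $m$ and $k=\lceil\log_q(1/\delta)\rceil$, let
$$h=2\left\lceil\sqrt{m+k+5}\,\right\rceil,\qquad d=2\lceil m/h\rceil,\qquad\tau=4(k+2).$$
Using this $h$ in both shift samplers, define
$$\Samp=\Shift_m\circ\big(\Shift_d\circ\Curve_{2,\tau}\big).$$
\end{defn}

The three maps fit together. The index space of $\Shift_m$ is $\F^d$. Since $m/h\leq h/4$ and $h$ is even, we have $d\leq h$, so the index space of $\Shift_d$ is $\F^2$.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We have $h^2=O(m+k)$, so for a suitable constant $C$ the hypothesis gives $q\geq(2h^3/\epsilon)^4$.

Fewer than $2h^2$ elements of $\F^\times$ have order less than $2h$, since $X^r=1$ has at most $r$ solutions. We can therefore find $\zeta$ by trying $2h^2$ nonzero elements. Hence $\Samp$ can be evaluated deterministically with $(m+k)^{O(1)}$ field operations.

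Apply Theorem~\ref{thm_shift} to the two shift samplers and Lemma~\ref{lem_curve} to the curve, and combine them by Lemma~\ref{lem_comp}. Both $m$ and $d$ are at most $m+1\leq h^2/4-k-4$. So each of the three samplers has confidence error at most $q^{-k-2}$, and the total is at most $3q^{-k-2}\leq\delta$. Since $m,d\leq h^2/4$ and $\tau\leq h^2$, the total accuracy error is at most
$$(3mh+3dh+\tau)\,q^{-1/4}\leq2h^3q^{-1/4}\leq\epsilon.$$

The randomness consists of $3h(3h+1)+2\tau=O(m+k)$ field elements. As $k\log q\leq\log(1/\delta)+\log q$, the randomness complexity is $O(m\log q+\log(1/\delta))$. Finally, $\Samp$ has degree $t=(3h)^2\tau=O(k(m+k))$ as a polynomial map, and its index space is $\F$. It is thus a degree-$t$ curve sampler with sample complexity $q$.
\end{proof}

\appendix

\section{Omitted proofs}

\begin{proof}[Proof of Lemma~\ref{lem_tail}]
Expand $\E\big[(\sum_vZ_v)^t\big]$ as a sum of terms $\E[Z_{v_1}\cdots Z_{v_t}]$. A term vanishes if some index occurs in it exactly once. Every other term involves at most $t/2$ distinct indices, so there are at most $q^{t/2}t^t$ such terms, and each is at most $1$. Since $t$ is even, Markov's inequality bounds the probability that $|\sum_vZ_v|>tq^{3/4}$ by $q^{t/2}t^t/(tq^{3/4})^t=q^{-t/4}$.
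\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_curve}]
For uniform $x$, the points $\Curve_{m,t}(x,v)$, $v\in\F$, are uniform and $t$-wise independent. Apply Lemma~\ref{lem_tail} to $Z_v=\mathbf I[\Curve_{m,t}(x,v)\in A]-\mu(A)$. The map is linear in $x$ and has degree less than $t$ in the index, so it has degree $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_comp}]
Fix $A$, and let $B=\{z:S_1(x_1,z)\in A\}$. Except with probability $\delta_1$ over $x_1$, the density $\mu(B)=\mu_{S_1(x_1)}(A)$ is within $\epsilon_1$ of $\mu(A)$. For each $x_1$, except with probability $\delta_2$ over $x_2$, the estimate $\mu_{(S_1\circ S_2)(x_1,x_2)}(A)=\mu_{S_2(x_2)}(B)$ is within $\epsilon_2$ of $\mu(B)$. The error bounds follow by the union bound and the triangle inequality. Substituting polynomials of degree at most $t_2$ into one of degree at most $t_1$ gives degree at most $t_1t_2$.
\end{proof}

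\end{document}
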